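# Homogeneous sets in triple systems with forbidden edge counts on four vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axenovich, Bradač, Gishboliner, Mubayi and Weber studied cliques and independent sets in 3-graphs in which certain numbers of edges are forbidden on four vertices. Their main theorem leaves the order of magnitude open in two cases. We settle the first, and reduce the gap in the second from a factor $\log n$ to a factor $(\log n)^{1/6}$. We also solve their problem on forbidding exactly one edge, by raising the exponent of $\log n$ from $1/2$ to the optimal value $1$. When exactly two edges are forbidden, we narrow the range for the exponent of $n$ from $[1/8,1/3]$ to $[1/5,1/4]$.

## 1. Introduction

A set of vertices in a 3-graph $H$ is *homogeneous* if it is a clique or an independent set. Write $h(H)=\max\{\omega(H),\alpha(H)\}$. For $S\subseteq\{0,1,2,3,4\}$, call $H$ *$S$-free* if the number of edges spanned by four vertices never lies in $S$. Let $h_S(n)$ be the minimum of $h(H)$ over all $S$-free 3-graphs on $n$ vertices. In the notation of [1], this is $h_3(n,\{(4,i):i\in S\})$.

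Complementation gives $h_S=h_{\{4-i:\,i\in S\}}$. We write $f\ll g$ for $f=O(g)$. Logarithms are natural unless a base is shown.

### Previous results

The main theorem of [1] treats $|S|=2$. Together with earlier work, it determines the order of $h_S(n)$ in all but two cases, up to complementation:
$$\sqrt n\ll h_{\{0,2\}}(n)\ll\sqrt{n\log n},\qquad n^{1/3}(\log n)^{1/3}\ll h_{\{1,2\}}(n)\ll n^{1/3}(\log n)^{4/3}.$$
The authors ask to close these gaps, and in particular whether $h_{\{0,2\}}(n)=\Theta(\sqrt{n\log n})$. Inserting Nenadov's later count of arcs [10] into their construction gives $h_{\{1,2\}}(n)\ll n^{1/3}\log n$.

Using results of Fox and He [3], it is also shown in [1] that
$$\Big(\frac{\log n}{\log\log n}\Big)^{1/2}\ll h_{\{1\}}(n)\ll\frac{\log n}{\log\log n}.$$
The first numbered problem of [1] asks to improve the exponent $1/2$.

Gishboliner and Tomon [7] proved that $h_{\{2\}}(n)$ grows polynomially, and Gishboliner and Honest [6] proved $h_{\{2\}}(n)\gg n^{1/8}$. The best upper bound was $n^{1/3}(\log n)^{O(1)}$, from [1]. I know of no stronger bounds on these four functions.

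### New results

Our first theorem improves both open cases of the main theorem of [1].

**Theorem 1.**

(a) $h_{\{0,2\}}(n)=\Theta(\sqrt{n\log n})$.

(b) $h_{\{1,2\}}(n)\ll n^{1/3}(\log n)^{1/2}$.

**Theorem 2.** $\displaystyle h_{\{1\}}(n)\gg\frac{\log n}{\log\log n\cdot\log\log\log n}$. In particular, $h_{\{1\}}(n)=(\log n)^{1-o(1)}$.

**Theorem 3.** $n^{1/5}\ll h_{\{2\}}(n)\ll n^{1/4}\log n$.

Three gaps remain: a factor $(\log n)^{1/6}$ in Theorem 1(b), a factor $\log\log\log n$ in Theorem 2, and the exponent in Theorem 3. The sections below are independent of one another.

## 2. Proof of Theorem 1(a)

The upper bound is in [1]. For the lower bound we complement, and show that a $\{2,4\}$-free 3-graph $H$ on a set $V$ of $n$ vertices has $\alpha(H)\gg\sqrt{n\log n}$. Throughout, $n$ is large.

We study a random independent set inside a random vertex sample, in the spirit of Shearer [12] and of Kostochka, Mubayi and Verstraëte [8]. The difficulty is that codegrees can be of order $\sqrt n$. Pham, Le and Xue [11] overcome a similar difficulty for unions of cliques by a different method. We handle it by penalising independent sets that contain pairs of large codegree.

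### 2.1. Structure

The *star* with centre $c$ and leaf set $S$, where $|S|\ge2$, has the edges $cxy$ with $x,y\in S$. By [1, Section 4], the edge set of a $\{2,4\}$-free 3-graph is a union of stars, any two of which share at most one vertex. If a star is a single edge, fix its centre arbitrarily. The centre of an edge means the centre of its star.

Two leaves of a star lie together in exactly one edge, so $e(H)\le\binom n2$. Hence at least half of the vertices have degree at most $3n$. Restricting to these and renaming, we may assume that $H$ has maximum degree at most $6n$.

Let $N(x,y)=\{z:xyz\in E(H)\}$ and $d(x,y)=|N(x,y)|$, with $d(x,x)=0$. Then
$$\sum_y d(x,y)\le12n\quad\text{for every }x.\tag{1}$$
Put
$$K=n^{1/100},\qquad p=\frac K{\sqrt n},\qquad \beta=\sqrt{\frac{\log n}n},\qquad w(x,y)=\min\{1,\,p\,d(x,y)\}.$$

**Lemma 4.** Uniformly in $v$, we have $p^2\sum_{x,y}w(v,x)w(v,y)w(x,y)=o(1)$.

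*Proof.* Call a pair *heavy* if its codegree is at least $\theta=\sqrt n/K^6$. Any other pair has $w\le K^{-5}$. By (1), the terms in which some pair is not heavy contribute at most
$$3p^2K^{-5}(12pn)^2=O(1/K).$$

Let $W$ be the set of $x$ with $vx$ heavy. By (1), $|W|\le12K^6\sqrt n$. A heavy pair consists of the centre and a leaf of a star with more than $\theta$ leaves. By the degree bound, each vertex is the centre of $O(n/\theta^2)=O(K^{12})$ such stars.

Let $S_1,\dots,S_r$ be the leaf sets of all such stars centred in $W$, so that $r=O(K^{18}\sqrt n)$. Put $a_i=|S_i\cap W|$. Two leaf sets share at most one vertex, so $\sum a_i(a_i-1)\le|W|^2$. By Cauchy–Schwarz, the number of heavy pairs inside $W$ is at most
$$\sum a_i\le r+\sqrt r\,|W|=O(K^{18}n^{3/4}).$$
The terms with three heavy pairs therefore contribute $O(K^{20}n^{-1/4})=o(1)$. ∎

For $Z\subseteq V$, put $\Phi(Z)=\sum_{\{x,y\}\subseteq Z}d(x,y)$. For $X\subseteq V$ and $v\notin X$, define
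$$U=U(X,v)=\{x\in X:\text{ some edge }vxy\text{ with }y\in X\text{ has centre }v\text{ or }x\}.$$
Every edge $vxy$ with $x,y\in X$ meets $U$. Call $(X,v)$ *good* if $\beta\Phi(U)\le1$ and no edge of $H[X]$ contains two vertices of $U$.

**Lemma 5.** Fix $v$ and $m\le pn-1$, and let $X$ be a uniformly random $m$-subset of $V\setminus\{v\}$. Then $(X,v)$ is good with probability $1-o(1)$, uniformly in $v$ and $m$.

*Proof.* Any $j$ given vertices lie in $X$ with probability at most $p^j$. Consider a pair $\{x,y\}$ with $d(x,y)>0$ that can occur inside $U$.

Suppose first that $v,x,y$ lie in one star. Its centre belongs to both $\{v,x\}$ and $\{v,y\}$, so it is $v$. Then $vxy$ is the only edge containing $x$ and $y$, and this edge is not in $H[X]$. There are at most $6n$ such pairs, and each has $w(x,y)=p$.

Otherwise the pairs $vx$, $vy$, $xy$ lie in three different stars. The sets $N(v,x)$, $N(v,y)$, $N(x,y)$ are then pairwise disjoint and avoid $v,x,y$. If $x,y\in U$, then $X$ contains $x,y$ and meets the first two sets. For each set that $X$ must meet, we may either ignore this requirement or take a union bound over its elements. This gives
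$$\Pr(x,y\in U)\le p^2w(v,x)w(v,y),$$
$$\Pr\big(x,y\in U,\ N(x,y)\cap X\ne\emptyset\big)\le p^2w(v,x)w(v,y)w(x,y).$$

By Lemma 4, with probability $1-o(1)$ no edge of $H[X]$ contains two vertices of $U$. Lemma 4 also gives
$$\mathbb E\sum_{\{x,y\}\subseteq U}w(x,y)\le6np^3+o(1)=o(1).$$
So this sum is less than $1$ with probability $1-o(1)$. In that case it equals $p\Phi(U)$, which is at least $\beta\Phi(U)$. ∎

### 2.2. Adding one vertex

Define
$$F(X)=\sum_{Z\subseteq X\text{ independent}}e^{-\beta\Phi(Z)}\ge1.$$
Let $\mu_X$ be the distribution that gives an independent set $Z\subseteq X$ probability $e^{-\beta\Phi(Z)}/F(X)$.

For $v\notin X$, let $B_v(Z)$ be the number of edges $vxy$ with $x,y\in Z$, and let $D_v(Z)=\sum_{z\in Z}d(v,z)$. Then
$$\frac{F(X\cup\{v\})}{F(X)}=1+\mathbb E_{\mu_X}f_v,\qquad\text{where } f_v=\mathbf 1[B_v=0]\,e^{-\beta D_v}.\tag{2}$$
Put $\Psi(X,v)=\mathbb E_{\mu_X}[2B_v+\beta D_v]$.

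**Lemma 6.** If $(X,v)$ is good, then $\mathbb E_{\mu_X}f_v\ge e^{-1-3\Psi(X,v)}$.

*Proof.* Define $\nu$ in the same way as $\mu_X$, but omit from $\Phi$ the pairs inside $U$. Since $\beta\Phi(U)\le1$, we have $e^{-1}\le\nu(Z)/\mu_X(Z)\le e$ for every independent $Z\subseteq X$.

Under $\nu$, condition on $Z\setminus U=Z_0$. No edge of $H[X]$ contains two vertices of $U$. Hence the conditional probability that $Z\cap U=T$ is proportional to $\prod_{x\in T}\lambda_x$, where
$$\lambda_x=\mathbf 1[Z_0\cup\{x\}\text{ is independent}]\,\exp\Big(-\beta\sum_{z\in Z_0}d(x,z)\Big)\le1.$$
So the vertices of $U$ belong to $Z$ independently, each with probability at most $1/2$. In particular, for each edge $vxy$ with $x,y\in X$, the conditional probability $\rho_{xy}$ that $x,y\in Z$ is at most $1/2$.

The function $f_v$ is the product of $e^{-\beta D_v}$ and the indicators $\mathbf 1[\{x,y\}\not\subseteq Z]$ over these edges. All these factors are nonnegative and decreasing in $Z$. Harris's inequality, Jensen's inequality and the bound $1-\rho\ge e^{-2\rho}$ on $[0,1/2]$ give
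$$\mathbb E_\nu[f_v\mid Z_0]\ge e^{-\beta\mathbb E_\nu[D_v\mid Z_0]}\prod(1-\rho_{xy})\ge\exp\big(-\mathbb E_\nu[2B_v+\beta D_v\mid Z_0]\big).$$
Averaging over $Z_0$ and using Jensen's inequality again, we get
$$\mathbb E_\nu f_v\ge\exp(-\mathbb E_\nu[2B_v+\beta D_v])\ge e^{-3\Psi(X,v)}.$$
Finally, $\mathbb E_{\mu_X}f_v\ge e^{-1}\mathbb E_\nu f_v$. ∎

### 2.3. Conclusion

Suppose for a contradiction that $\alpha(H)\le a:=c\sqrt{n\log n}$, where $c=10^{-5}$. Then $H$ has at most $n^{2a}$ independent sets. The entropy of $\mu_X$ equals $\beta\,\mathbb E_{\mu_X}\Phi+\log F(X)$, so
$$\beta\,\mathbb E_{\mu_X}\Phi+\log F(X)\le2a\log n.\tag{3}$$
In particular, $\mathbb E_{\mu_X}\Phi\le2cn\log n$.

For independent $Z$ we have $\sum_vB_v(Z)\le\Phi(Z)$, and $\sum_vD_v(Z)\le12na$ by (1). So if $|X|\le n/2$, the average of $\Psi(X,v)$ over $v\notin X$ is at most
$$\frac2n\,(4cn\log n+12\beta na)=32c\log n.$$

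Order $V$ uniformly at random as $v_1,\dots,v_n$, and let $X_m=\{v_1,\dots,v_m\}$ and $M=\lfloor pn\rfloor$. Let $m<M$. By Lemma 5 and Markov's inequality, with probability at least $1/2$ the pair $(X_m,v_{m+1})$ is good and satisfies $\Psi(X_m,v_{m+1})\le100c\log n$. On this event, (2) and Lemma 6 give
$$F(X_{m+1})/F(X_m)\ge1+e^{-1}n^{-0.003}\ge1+K^{-1/2}.$$
The ratio is always at least $1$. Taking logarithms and summing over $m$, we obtain
$$\mathbb E\log F(X_M)\ge\tfrac14MK^{-1/2}\gg n^{0.505}.$$
This contradicts (3). ∎

## 3. Proof of Theorem 1(b)

We construct a random Steiner system with $q^3$ points and blocks of size $q$. It is an instance of Wilson's fundamental construction in design theory, with independently randomised ingredients.

Let $q$ be a large prime and let $V=\mathbb F_q^2\times\mathbb F_q$. Call the sets $\{x\}\times\mathbb F_q$ *fibres*. For each affine line $\ell\subset\mathbb F_q^2$, fix a bijection $\tau_\ell:\ell\to\mathbb F_q$. For each pair $(\ell,x)$ with $x\in\ell$, choose $\xi_{\ell,x}\in\mathbb F_q$ uniformly and independently. Define a bijection
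$$\varphi_\ell:\ell\times\mathbb F_q\to\mathbb F_q^2,\qquad\varphi_\ell(x,z)=\big(\tau_\ell(x),\,z+\xi_{\ell,x}\big).$$

The *blocks* are the fibres and the preimages of non-vertical lines under the maps $\varphi_\ell$. Two vertices in one fibre lie together in no other block. Two vertices in different fibres determine $\ell$, and then determine a unique block. Thus every pair lies in exactly one block.

Let $H$ consist of all triples contained in a block. Two edges on the same four vertices share a pair, so they lie in one block. Hence four vertices span $0$, $1$ or $4$ edges, and $H$ is $\{2,3\}$-free. Every clique of size at least three lies in a block, so $\omega(H)=q$.

Let $s=\lceil13\sqrt{\log q}\,\rceil$. Fix a set $I$ of $2sq$ vertices in distinct fibres, and put $I_\ell=I\cap(\ell\times\mathbb F_q)$. There are $q(q+1)$ lines, and $\sum_\ell|I_\ell|=2sq(q+1)$. Therefore
$$\sum_\ell\lfloor|I_\ell|/s\rfloor\ge q^2.$$
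So we can fix $q^2$ pairs $(\ell,J)$ with $J\subseteq I_\ell$ and $|J|=s$, such that the sets $J$ paired with the same $\ell$ are disjoint. The events "$\varphi_\ell(J)$ contains a collinear triple" depend on disjoint sets of the variables $\xi$, so they are independent. Each of them produces an edge inside $I$.

The $s$ points of $\varphi_\ell(J)$ have distinct fixed first coordinates and independent uniform second coordinates. A given triple is collinear with probability $1/q$. Two distinct triples are both collinear with probability $1/q^2$, because the second has a point outside the first.

Put $\lambda=\binom s3/q\le1$. By inclusion–exclusion, each of our events has probability at least
$$\lambda-\lambda^2/2\ge\lambda/2\ge s^3/(24q).$$
Hence $I$ is independent with probability at most $\exp(-qs^3/24)$.

There are at most $\exp(6sq\log q)$ choices of $I$, and $s^2>144\log q$. So for some outcome no such $I$ is independent. An independent set has at most two vertices in each fibre, so for this outcome $\alpha(H)<4sq$.

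Choose a prime $q=\Theta(n^{1/3})$ with $q^3\ge n$, restrict $H$ to $n$ vertices, and take the complement. This gives $h_{\{1,2\}}(n)\ll n^{1/3}\sqrt{\log n}$. ∎

## 4. Proof of Theorem 2

Let $d\ge2$ be an integer, and put
$$t=2^d,\qquad\lambda=\log_2(4d),\qquad L=\lceil50\lambda td\rceil.$$
Let $H$ be a $\{3\}$-free 3-graph on a set $V$ of $2^L$ vertices, with $\omega(H)<t$. We prove that $\alpha(H)\ge t$. Since $L=O(t\log t\log\log t)$, Theorem 2 follows by complementing and taking the largest $d$ with $2^L\le n$.

Let $H_x$ be the link graph of $x$, viewed as a graph on $V$ in which $x$ is isolated. Being $\{3\}$-free has two consequences.

* **(A)** Every triangle of $H_x$ is an edge of $H$. Hence $\omega(H_x)<t$.
* **(B)** Suppose that $I_1,I_2$ are nonempty, that each is independent in both $H$ and $H_x$, and that $H_x$ is complete between them. Then $I_1\cup I_2$ is independent in $H$. Indeed, an edge meeting both sets would span exactly three edges together with $x$.

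We use (B) to double an independent set $d$ times. Define $T_0=0$ and
$$T_j=T_{j-1}+\lambda t+2\sqrt{2^jdL}.$$
Since $td\le L/100$, we have $T_d\le\lambda td+7\sqrt{tdL}\le L$. The case $j=d$, $W=V$ of the following lemma therefore completes the proof.

**Lemma 7.** Let $0\le j\le d$, and let $G_1,\dots,G_{d-j}$ be graphs on $V$ with union $\Gamma$. For nonempty $W\subseteq V$, define the potential
$$\pi(W)=\log_2|W|-\lambda\sum_i\omega(G_i[W]).$$
If $\pi(W)\ge T_j$, then $W$ contains a set of size $2^j$ that is independent in both $H$ and $\Gamma$.

*Proof.* We use induction on $j$. The case $j=0$ is trivial, so let $j\ge1$ and $s=2^j$. Put
$$r=\Big\lceil\sqrt{sL/(d+2)}\Big\rceil,\qquad\delta=(4t)^{-r}=2^{-(d+2)r}.$$
Then $\delta^r\le2^{-sL}$. Since $\sqrt{sdL}\ge10sd$, we also have
$$2s+\log_2(2/\delta)\le2s+\sqrt{2sdL}+d+3\le2\sqrt{sdL}.\tag{4}$$

We need two properties of the potential.

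* **(P1)** Passing to a subset of relative size at least $\rho$ lowers $\pi$ by at most $\log_2(1/\rho)$.
* **(P2)** Every nonempty set has a nonempty subset $Y$ of at least the same potential such that $\Gamma[Y]$ has maximum degree at most $|Y|/4$.

The first is immediate. For the second, take a minimal nonempty subset $Y$ of at least the same potential. Suppose that some vertex has at least $|Y|/(4d)$ neighbours in $G_i[Y]$. Passing to this neighbourhood lowers $\log_2|Y|$ by at most $\lambda$, and lowers $\omega(G_i[Y])$ by at least one. This contradicts minimality. Summing the degree bounds over $i$ proves (P2).

*Step 1: finding a dense link.* We maintain disjoint sets $I,Y\subseteq W$ with two properties:

* $\pi(Y)\ge T_j-2|I|$;
* $I\cup\{y\}$ is independent in $H$ and in $\Gamma$ for every $y\in Y$.

Start with $I=\emptyset$ and $Y=W$. If $|I|$ reaches $s$, we are done. Otherwise, shrink $Y$ as in (P2). By (4) we have $\pi(Y)\ge2$, so $|Y|\ge4$.

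Suppose that for every $x\in I$ the graph $(H_x\setminus\Gamma)[Y]$ has average degree less than $|Y|/(4t)$. Then some $v\in Y$ has total degree at most $|Y|/4$ in these graphs. Move $v$ to $I$. Delete from $Y$ all neighbours of $v$ in $\Gamma$ and in the links $H_x$ of the earlier elements $x$ of $I$. At least $|Y|/2-1\ge|Y|/4$ vertices remain, so both properties persist.

We may therefore assume that the process stops with $|I|<s$. This gives a vertex $x$ and a set $Y\subseteq W$ with $\pi(Y)\ge T_j-2s$, such that the graph $F=(H_x\setminus\Gamma)[Y]$ has average degree at least $|Y|/(4t)$.

*Step 2: dependent random choice* (see [5]). Choose $r$ vertices of $Y$ uniformly and independently, and let $A_0$ be their common neighbourhood in $F$. By convexity, $\mathbb E|A_0|\ge\delta|Y|$.

Call an $(s/2)$-subset of $Y$ *bad* if it has fewer than $\delta|Y|$ common neighbours in $F$. The expected number of bad subsets of $A_0$ is at most $2^{sL/2}\delta^r\le1$. Also $\delta|Y|\ge2$, by (4). Deleting a vertex from each bad subset in a suitable outcome, we obtain a set $A\subseteq Y$ with no bad subset and
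$$|A|\ge\delta|Y|-1\ge\delta|Y|/2.$$

*Step 3: doubling.* By (P1) and (4), every subset of $Y$ of size at least $\delta|Y|/2$ has potential at least $T_{j-1}+\lambda t$. By (A), appending $H_x$ to the list of graphs lowers the potential by at most $\lambda t$. By induction, every such subset contains an $(s/2)$-set that is independent in $H$, $\Gamma$ and $H_x$.

Find one such set $I_1$ in $A$. Since $I_1$ is not bad, we can find another, $I_2$, in the common $F$-neighbourhood of $I_1$. These two sets are disjoint. Their union is independent in $H$ by (B). It is independent in $\Gamma$ because $F$ and $\Gamma$ share no edge. ∎

## 5. Proof of Theorem 3

### 5.1. The lower bound

Colour the edges of a $\{2\}$-free 3-graph red and its non-edges blue. We use two known results. The first restates the 3-uniform case of [6, Theorems 1.4 and 1.5]; its lines are the vertex sets of the tight components of one colour.

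**Fact 8 (Gishboliner–Honest).** For every vertex set $W$ with $|W|\ge3$, there are a colour $\chi(W)$ and a family of proper subsets of $W$, called the *lines of $W$*, with the following properties. Every pair in $W$ lies in exactly one line. Every triple in $W$ that is not contained in a line has colour $\chi(W)$.

A *cograph* is a graph built from single vertices by disjoint unions and complete joins.

**Fact 9 (Fox–Nguyen–Scott–Seymour [4]).** Let $G$ be a cograph on $N$ vertices and let $0<\varepsilon\le1/2$. Then some set $Y$ with $|Y|\ge\varepsilon N$ induces maximum degree at most $\varepsilon^2N$ in $G$ or in its complement.

As in [6], we approximate the 3-graph by a recursively built one. Suppose that $t\ge3$, that $H$ is $\{2\}$-free on a set $V$ of $n\ge64t^5$ vertices, and that $H$ has no homogeneous $t$-set. We derive a contradiction. Put $m=2t^2$.

**A tree of subsets.** The root is $V$. At a node $W$, choose lines $\ell_1,\ell_2,\dots$ of $W$ for as long as possible, subject to the condition that
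$$C_i=\ell_i\setminus(\ell_1\cup\dots\cup\ell_{i-1})$$
has at least $m$ vertices. The sets $C_i$ are the children of $W$. They are disjoint proper subsets of $W$. Every line of $W$ has fewer than $m$ vertices outside their union.

We claim that every node has fewer than $2t$ children. Otherwise choose $x_i\in C_i$ uniformly and independently for $i\le2t$. For $i<j<k$, the line through $x_j,x_k$ is not $\ell_i$, so it contains $x_i$ with probability at most $1/m$. The expected number of collinear triples is thus at most $\binom{2t}3/m<t$. In some outcome, deleting one vertex from each collinear triple leaves a homogeneous $t$-set, a contradiction.

**Removing intersection points.** Discard every vertex that lies on two chosen lines of some node. A node with $k\ge1$ children discards at most $\binom k2\le t(k-1)$ vertices. The sum of $k-1$ over these nodes is less than the number of childless nodes, which is at most $n/m$. So the remaining set $V'$ has size at least $n/2$. At every node, $\ell_i\cap V'=C_i\cap V'$.

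**A cograph.** For a pair or triple $T\subseteq V'$, let $W(T)$ be the smallest node containing $T$. Give each pair $xy$ the colour $\chi(W(xy))$. Each node is partitioned into its children and single vertices, and all pairs across this partition have the same colour. Hence the red pairs form a cograph on $V'$.

Call a triple $T\subseteq V'$ *exceptional* if it lies in a line of $W(T)$. Any other triple has colour $\chi(W(T))$, which is also the colour of at least one of its pairs.

Suppose that $T$ is exceptional and lies in the line $\ell$ of $W=W(T)$. Then $\ell$ is not a chosen line, since otherwise $T$ would lie in a child of $W$. So $\ell$ meets each child in at most one vertex. It follows that $|\ell|\le m+2t\le3t^2$, and that $W(xy)=W$ for each pair $xy\subset T$. Thus any pair in $T$ determines both $W$ and $\ell$. Consequently, every pair lies in at most $3t^2$ exceptional triples.

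**Conclusion.** Apply Fact 9 with $\varepsilon=1/(4t)$. After possibly exchanging the colours, we obtain $Y\subseteq V'$ with $|Y|\ge n/(8t)\ge8t^4$, inside which each vertex lies in at most $\varepsilon|Y|$ red pairs.

Keep each vertex of $Y$ independently with probability $\rho=2t/|Y|$. The expected number of kept vertices is $2t$. The expected numbers of kept red pairs and of kept exceptional triples are at most
$$\frac{\rho^2\varepsilon|Y|^2}2=\frac t2\qquad\text{and}\qquad\frac{\rho^3t^2|Y|^2}2=\frac{4t^5}{|Y|}\le\frac t2.$$
Delete one vertex from each of these pairs and triples. In some outcome at least $t$ vertices remain, and all their triples are blue. This contradiction proves $h_{\{2\}}(n)\gg n^{1/5}$. ∎

### 5.2. The upper bound

We first build a $\{2\}$-free 3-graph with bounded clique number and small independence number, and then join many copies of it. The first step combines the random subsets of a plane used in [1] with random bipartitions of lines, as used by Mattheus and Verstraëte [9].

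We need the 3-uniform container lemma of Balogh–Morris–Samotij and Saxton–Thomason; see [2].

**Fact 10.** For every $C>0$ there is $\delta>0$ such that the following holds. Let a 3-graph have $N$ vertices, average degree $D\ge1/\delta$, maximum degree at most $CD$, and maximum codegree at most $C\sqrt D$. Then there is a family of $N^{O(N/\sqrt D)}$ vertex sets, each of size at most $(1-\delta)N$, such that every independent set lies in one of them.

Let $q$ be a large prime. Give each incident point–line pair of $\mathbb F_q^2$ an independent uniform label in $\{0,1\}$. Let $G$ consist of the collinear triples whose three labels on their common line are not all equal.

Four collinear points span $0$, $3$ or $4$ edges, and any other four points span at most one. So $G$ is $\{2\}$-free. A clique lies on a line and has at most two points of each label there, so $\omega(G)\le4$.

**Lemma 11.** Let $C_0=2^{19}$. For some labelling, the following holds for every $A\subseteq\mathbb F_q^2$ with $\mu:=|A|/q\ge C_0$. At least $q^2/4$ lines contain at least $\mu/8$ points of $A$ of each label.

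*Proof.* Fix $A$, and let $X=|A\cap\ell|$ for a uniformly random line $\ell$. Then $\mathbb EX=\mu$ and
$$\mathbb E[X(X-1)]=\frac{|A|(|A|-1)}{q^2+q}\le\mu^2,$$
so $\operatorname{Var}X\le\mu$. By Chebyshev's inequality, at least $q^2/2$ lines contain at least $\mu/2$ points of $A$.

By Chebyshev's inequality for the labels, each of these lines fails the required condition with probability at most $8/\mu\le2^{-16}$. These failures are independent. So the probability of at least $q^2/4$ failures is at most $2^{q^2+q}2^{-4q^2}\le2^{-2q^2}$. A union bound over the at most $2^{q^2}$ sets $A$ completes the proof. ∎

Fix such a labelling. Given $A$ as in the lemma, put $u=\lfloor\mu/8\rfloor$. On each line supplied by the lemma, choose $u$ points of $A$ of each label, and retain the $u^2(u-1)$ edges among them.

The retained edges form a subgraph of $G[A]$ with vertex set $A$. It has average degree $D=\Theta(qu^2)$, maximum degree $O(qu^2)$, and maximum codegree at most $2u$. Also $|A|/\sqrt D=O(\sqrt q)$. By Fact 10, every independent set of $G[A]$ lies in one of $\exp(O(\sqrt q\log q))$ sets of size at most $(1-\delta)|A|$, where $\delta>0$ is absolute.

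Put $k=\lceil\sqrt q\log^2q\rceil$. Start with $A=\mathbb F_q^2$ and iterate this step $O(\log q)$ times. We obtain $e^{O(k)}$ containers, each of size at most $C_0q$, such that every independent set of $G$ lies in one of them.

Now keep each point independently with probability $k/q$. A given container has at least $C_1k$ kept points with probability at most $(eC_0/C_1)^{C_1k}$. For a large integer constant $C_1$, with high probability this happens for no container, and at least $qk/2$ points are kept. So there is a $\{2\}$-free 3-graph $G'$ with
$$|V(G')|\ge qk/2,\qquad\alpha(G')\le C_1k,\qquad\omega(G')\le4.$$

Form $H$ from $k$ disjoint copies of $G'$ by adding every triple that is not contained in one copy. Four vertices not all in one copy span at least three edges, so $H$ is $\{2\}$-free. We have $\omega(H)\le4k$. An independent set of size at least three lies in one copy, so $\alpha(H)\le C_1k$.

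Finally, $H$ has at least $qk^2/2\ge\frac12q^2\log^4q$ vertices. Choose a prime $q=\Theta(\sqrt n/\log^2n)$ for which this is at least $n$, and restrict $H$ to $n$ vertices. This gives $h_{\{2\}}(n)\ll k\ll n^{1/4}\log n$. ∎
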